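\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}


\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Convex exhaustions and a short proof of the refined Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman refined the Brascamp--Lieb inequality for a log-concave measure $\mu$ by using the optimal-transport map $\nabla \Phi$ from $\mu$ to a second log-concave measure $\nu$. The main difficulty in their proof is that the metric $D^2 \Phi$ may be incomplete. We give a short Euclidean proof, in which the measures and the map are never approximated. A single Poisson equation is solved twice, by exhausting with convex bodies first the source and then the target. Each exhaustion yields half of the required estimate, and by uniqueness the two halves concern the same function.
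\end{abstract}

\section{Introduction}

Let $\mu = \exp(-V) dx$ be a probability measure on $\Real^d$ whose smooth potential satisfies $D^2 V > 0$. A classical theorem of H.~Brascamp and E.~Lieb \cite{BL} asserts that
\begin{equation} \label{eq:BL}
\Var_\mu(f) \leq \int \scalar{(D^2 V)^{-1} \nabla f, \nabla f} d\mu \quad \forall f \in C^1(\Real^d) .
\end{equation}
The left-hand side does not involve the Euclidean metric, so one may try to improve (\ref{eq:BL}) by working in a metric better suited to $\mu$. This program was carried out by A.~Kolesnikov and E.~Milman in \cite{KM}. We are concerned with the leading result of that paper, which comes from the Hessian metric of an optimal-transport potential. Their results on entropy, product metrics and conformal metrics are not discussed here.

\subsection{Refined Brascamp--Lieb Inequality}

\begin{thm}[Refined Brascamp--Lieb, Kolesnikov--Milman] \label{thm:main}
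Let $\mu = \exp(-V) dx$ and $\nu = \exp(-W) dx$ be probability measures on $\Real^d$ and on an open convex set $\Omega \subset \Real^d$, respectively, with $V$ and $W$ smooth and convex. Let $T = \nabla \Phi$ be the (smooth) optimal-transport map from $\mu$ to $\nu$, and set
\[
Q_W := D^2 \Phi \cdot D^2 W(T) \cdot D^2 \Phi ~,~ a := \nabla V - D^2 \Phi \cdot \nabla W(T) ,
\]
\[
Q := \frac{1}{2} D^2 V + \frac{1}{2} Q_W + \frac{1}{4d} \, a \otimes a .
\]
Then for every locally Lipschitz $f : \Real^d \to \Real$,
\begin{equation} \label{eq:main}
\Var_\mu(f) \leq \int \scalar{Q^{-1} \nabla f, \nabla f} d\mu .
\end{equation}
\end{thm}

This is \cite[Theorem A.4]{KM}, and taking the infimum over $W$ gives \cite[Theorem 3.1]{KM}. It is assumed there that $D^2 V > 0$ or $D^2 W > 0$. We do not need this, as long as we agree that for $Q \geq 0$,
\begin{equation} \label{eq:inverse}
\scalar{Q^{-1} \xi, \xi} := \sup_{z \in \Real^d} \big( 2 \scalar{\xi, z} - \scalar{Q z, z} \big) \in [0,\infty] .
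\end{equation}
The choice $\nu = \mu$ returns (\ref{eq:BL}).

\subsection{Previous Work}

The proof in \cite{KM} has four ingredients:
\begin{enumerate}
\item Kolesnikov's formula \cite{Kol} for the generalized Ricci tensor of the weighted manifold $(\Real^d, g = D^2 \Phi, \mu)$, which implies that $\Ric_{g,\mu} \geq Q$.
\item The Brascamp--Lieb inequality on a complete weighted manifold, which rests on essential self-adjointness of the weighted Laplacian.
\item Global two-sided bounds on $D^2 \Phi$, which make $g$ complete when $D^2 V$ and $D^2 W$ are bounded above and below by positive constants.
\item An approximation of both measures, along which the \emph{Hessians} of the transport potentials converge locally uniformly, following Klartag and Kolesnikov \cite{KK}.
\end{enumerate}
The last two deal with the behaviour of $g$ at infinity. In Klartag's earlier work \cite{Kl-Poincare} this was handled by a hypothesis of ``regularity at infinity''.

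The first ingredient has recently become much simpler. B.-X.~Han and Z.-N.~Zhu \cite{HZ1,HZ2} apply the flat Bochner identity to the field $(D^2 \Phi)^{-1} \nabla u$ in the source and to its image in the target, and note that the average is the Bochner formula for $g$. (For the target identity they refer to Kolesnikov, Livshyts and Rotem.) Milman \cite[Section 3]{Mil} presents this computation for moment maps, and Letrouit and Manole \cite[Lemma 4.2]{LM} use a Bochner--Reilly formula for vector fields on a convex body. Our Lemma \ref{lem:bochner} and the idea of averaging over source and target belong to these works, and we claim no novelty for them.

This computation is local, and does not by itself remove ingredients 2--4. For instance, \cite{Mil} works under two-sided Hessian bounds, uses them to show that $C_c^\infty$ is a core, and treats general measures by approximation. Since $Q$ depends on $D^2 \Phi$, that route to (\ref{eq:main}) still requires a stability theorem for second derivatives of transport potentials.

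\subsection{Two Exhaustions}

Our contribution is to dispense with ingredients 2--4. It is natural to try to localize to bounded domains with Neumann boundary conditions. However, the boundary term of the source identity has the right sign when the domain $K$ is convex, while that of the target identity requires $T(K)$ to be convex, and we have no supply of domains with both properties.

The point is that no such domain is needed. In Section \ref{sec:poisson} we show that the Neumann solutions along \emph{any} convex exhaustion converge to a function which is characterized without reference to the exhaustion, and in a way which is invariant under $T$. We may therefore use one exhaustion in the source and an unrelated one in the target, and average the two estimates only after passing to the limit. This is done in Section \ref{sec:proof}. The only elliptic theory used in the argument is the solvability of a linear Neumann problem on a smooth convex body. Section \ref{sec:variants} records two variants.

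\section{Preliminaries} \label{sec:pre}

Smooth means $C^\infty$, and all derivatives are Euclidean. For a vector field $X$ we write $DX = (\partial_j X^i)_{i,j}$, and for $\mu = \exp(-V) dx$ we set
\[
\dive_\mu X := \dive X - \scalar{\nabla V, X} .
\]
We use two elementary facts from convexity. An integrable log-concave function is bounded, so that $\inf W > -\infty$ in Theorem \ref{thm:main}. Also, every open convex set is the union of the interiors of an increasing sequence of smooth convex bodies (compact convex sets with non-empty interior and smooth boundary).

\subsection{Neumann Problem}

The following is the textbook consequence of the Lax--Milgram lemma and regularity up to the boundary, see e.g. \cite[Chapter 5, Section 7]{Taylor}.

\begin{thm}[Neumann Problem] \label{thm:neumann}
Let $K$ be a smooth convex body with outer unit normal $n$. Let $V,h \in C^\infty(K)$, set $\mu = \exp(-V) dx$, and let $A$ be a smooth field of symmetric positive-definite matrices on $K$. If $\int_K h \, d\mu = 0$, there exists $u \in C^\infty(K)$ so that
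\[
\dive_\mu (A \nabla u) = -h \text{ in } K ~,~ \scalar{A \nabla u, n} = 0 \text{ on } \partial K .
\]
\end{thm}

\subsection{Hessian Metrics}

By a \emph{Hessian triple} $(U,\mu,\Phi)$ we mean an open convex set $U \subset \Real^d$, a probability measure $\mu = \exp(-V) dx$ on $U$ with $V$ smooth and convex, and a smooth function $\Phi$ on $U$ with $G := D^2 \Phi > 0$. Its energy form and energy space are
\[
\En(u,v) := \int_U \scalar{G^{-1} \nabla u, \nabla v} d\mu ~,~ \Hs := \{ u \in H^1_{loc}(U) \; ; \; \En(u) < \infty \} ,
\]
where $\En(u) := \En(u,u)$. No boundary or growth condition is imposed on the elements of $\Hs$.

\subsection{Optimal Transport}

In Theorem \ref{thm:main}, $\Phi$ is the convex potential given by Brenier's theorem \cite{Brenier}. As in \cite{KM}, its smoothness is part of the setting, since the definition of $Q$ involves $D^2 \Phi$. It comes from Caffarelli's regularity theory \cite{Caf} (see \cite{CF} for unbounded supports), and we use no quantitative estimate on $\Phi$.

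It is a standard consequence of smoothness that $G = D^2 \Phi > 0$ and that $T$ is a diffeomorphism of $\Real^d$ onto $\Omega$; we recall why in the Appendix. The Legendre transform $\Phi^*$ is then smooth on $\Omega$, with $D^2 \Phi^*(T) = G^{-1}$. We thus have two Hessian triples, the source $(\Real^d,\mu,\Phi)$ and the target $(\Omega,\nu,\Phi^*)$.

Given a function $v$ on $\Real^d$, write $\tilde v := v \circ T^{-1}$. By the chain rule,
\begin{equation} \label{eq:chain}
\nabla \tilde v (T) = G^{-1} \nabla v .
\end{equation}
Since $T$ pushes $\mu$ forward onto $\nu$, it follows that
\begin{equation} \label{eq:isometry}
\int_\Omega \scalar{(D^2 \Phi^*)^{-1} \nabla \tilde u, \nabla \tilde v} d\nu = \int_{\Real^d} \scalar{G^{-1} \nabla u, \nabla v} d\mu .
\end{equation}
In other words, $v \mapsto \tilde v$ is an energy-preserving bijection between the two energy spaces.

\section{Poisson Equation for a Hessian Metric} \label{sec:poisson}

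Throughout this section $(U,\mu,\Phi)$ is an arbitrary Hessian triple. No transport is involved.

\subsection{Convex Bodies}

\begin{lem} \label{lem:bochner}
Let $K \subset U$ be a smooth convex body and let $u \in C^\infty(K)$. Set $X := G^{-1} \nabla u$ and $h := -\dive_\mu X$, and assume that $\scalar{X,n} = 0$ on $\partial K$. Then
\begin{equation} \label{eq:reilly}
\int_K \Big( \scalar{D^2 V X, X} + \tr \big( (DX)^2 \big) \Big) d\mu \leq \int_K h^2 d\mu ,
\end{equation}
and pointwise in $K$,
\begin{equation} \label{eq:trace}
\tr \big( (DX)^2 \big) \geq \frac{1}{d} \big( \scalar{\nabla V, X} - h \big)^2 .
\end{equation}
\end{lem}

\begin{proof}
By the product rule,
\begin{align*}
\dive_\mu (DX \cdot X) & = \tr \big( (DX)^2 \big) + \scalar{D^2 V X, X} - \scalar{\nabla h, X} , \\
\dive_\mu (h X) & = \scalar{\nabla h, X} - h^2 .
\end{align*}
Add these and integrate over $K$. As $X$ is tangent to $\partial K$, we may differentiate the relation $\scalar{X,n} = 0$ in the direction of $X$. Hence on $\partial K$,
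\[
\scalar{DX \cdot X + h X, n} = - \II_{\partial K}(X,X) \leq 0 ,
\]
where the second fundamental form $\II_{\partial K}$ is non-negative by convexity. The divergence theorem gives (\ref{eq:reilly}).

Next, differentiating $G X = \nabla u$ and using the symmetry of the third derivatives of $\Phi$, we get
\begin{equation} \label{eq:symmetric}
G \cdot DX = D^2 u - G_X ~,~ G_X := \sum_{k} X^k \partial_k G .
\end{equation}
The right-hand side of the first equation is symmetric, and therefore so is $G^{1/2} \cdot DX \cdot G^{-1/2}$. Thus $DX$ has real eigenvalues, and $\tr((DX)^2) \geq \frac{1}{d} (\dive X)^2$ by Cauchy--Schwarz. Since $\dive X = \scalar{\nabla V, X} - h$, this is (\ref{eq:trace}).
\end{proof}

\subsection{Open Convex Sets}

\begin{prop} \label{prop:poisson}
Let $h \in C_c^\infty(U)$ with $\int h \, d\mu = 0$. There exists $u \in \Hs$, unique up to an additive constant, so that
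\begin{equation} \label{eq:weak}
\En(u,v) = \int_U h v \, d\mu \quad \forall v \in \Hs .
\end{equation}
The vector field $X := G^{-1} \nabla u$ satisfies
\begin{equation} \label{eq:half}
\int_U \Big( \scalar{D^2 V X, X} + \frac{1}{d} \big( \scalar{\nabla V, X} - h \big)^2 \Big) d\mu \leq \int_U h^2 d\mu .
\end{equation}
\end{prop}

\begin{proof}
The difference of two solutions has zero energy, as we see by using it as $v$ in (\ref{eq:weak}). This proves uniqueness.

For existence, take smooth convex bodies $\supp h \subset K_1 \subset K_2 \subset \dots$ in $U$ whose interiors cover $U$. Let $\En_k$ denote the energy form with the integral restricted to $K_k$. Let $u_k$ be given by Theorem \ref{thm:neumann} on $K_k$ with $A = G^{-1}$, normalized by $\int_{K_1} u_k \, dx = 0$. Integration by parts gives
\begin{equation} \label{eq:weak-k}
\En_k(u_k,v) = \int h v \, d\mu \quad \forall v \in H^1(K_k) .
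\end{equation}
Set $e_k := \En_k(u_k) = \int h u_k \, d\mu$. For $j \leq k$ we have $\En_j(u_k) \leq e_k$, and $\En_j(u_j,u_k) = e_k$ by (\ref{eq:weak-k}). Therefore
\[
0 \leq \En_j(u_k - u_j) \leq e_k - 2 e_k + e_j = e_j - e_k .
\]
Consequently $e_k$ decreases to some $e \geq 0$. By the ordinary Poincar\'e inequality on $K_i$, the sequence $(u_k)_{k \geq i}$ is Cauchy in $H^1(K_i)$ for every $i$. Let $u \in H^1_{loc}(U)$ be its limit. Sending $k \to \infty$ above, we obtain
\[
\En_j(u) \leq e ~,~ \En_j(u - u_j) \leq e_j - e \quad \forall j .
\]
The first bound shows that $u \in \Hs$. The second shows that for $v \in \Hs$,
\[
\int h v \, d\mu = \En_j(u_j,v) = \En_j(u,v) + o(1) \longrightarrow \En(u,v) \quad \text{as } j \to \infty ,
\]
which is (\ref{eq:weak}).

Finally, by Lemma \ref{lem:bochner}, the field $X_k := G^{-1} \nabla u_k$ satisfies (\ref{eq:half}) with $K_k$ in place of $U$. The integrand on the left is non-negative, so we may shrink its domain to a fixed $K_i$, where $X_k \to X$ in $L^2$. Letting $k \to \infty$ and then $i \to \infty$ gives (\ref{eq:half}).
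\end{proof}

\section{Proof of the Refined Brascamp--Lieb Inequality} \label{sec:proof}

We return to the setting of Theorem \ref{thm:main}. From now on $\En$ and $\Hs$ refer to the source triple.

\subsection{Averaging over Source and Target}

\begin{prop} \label{prop:average}
Let $h \in C_c^\infty(\Real^d)$ with $\int h \, d\mu = 0$, let $u$ solve (\ref{eq:weak}), and set $X = G^{-1} \nabla u$. Then
\[
\int \scalar{Q X, X} d\mu \leq \int h^2 d\mu .
\]
\end{prop}

\begin{proof}
By (\ref{eq:isometry}), $\tilde u$ solves (\ref{eq:weak}) for the target triple with data $\tilde h \in C_c^\infty(\Omega)$. By uniqueness it is the solution provided by Proposition \ref{prop:poisson} for that triple. Its vector field $Y := (D^2 \Phi^*)^{-1} \nabla \tilde u$ satisfies $Y(T) = G X$ by (\ref{eq:chain}). Writing (\ref{eq:half}) for both triples, and substituting $y = T(x)$ in the second inequality, we get
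\begin{align}
\label{eq:source} \int \Big( \scalar{D^2 V X, X} + \frac{p^2}{d} \Big) d\mu & \leq \int h^2 d\mu , & p & := \scalar{\nabla V, X} - h , \\
\label{eq:target} \int \Big( \scalar{Q_W X, X} + \frac{q^2}{d} \Big) d\mu & \leq \int h^2 d\mu , & q & := \scalar{G \nabla W(T), X} - h .
\end{align}
Take the average, and note that $\frac{1}{2} (p^2 + q^2) \geq \frac{1}{4} (p-q)^2 = \frac{1}{4} \scalar{a,X}^2$.
\end{proof}

\subsection{Cutoff Functions}

We would now like to use $v = f$ in (\ref{eq:weak}), but $f$ need not belong to $\Hs$. The next lemma takes care of this. The idea of controlling infinity by the transport potential itself comes from Klartag's proof of stochastic completeness \cite[Section 4]{Kl-moment}.

\begin{lem} \label{lem:cutoff}
There are compactly supported Lipschitz functions $0 \leq \eta_R \leq 1$ on $\Real^d$ so that $\eta_R \to 1$ pointwise and $\En(\eta_R) \to 0$ as $R \to \infty$.
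\end{lem}

\begin{proof}
Set $y_0 := T(0)$ and $b(x) := \Phi(x) - \Phi(0) - \scalar{y_0,x}$. This function is strictly convex with minimum $b(0) = 0$, so its sublevel sets are compact. Let $\eta_R := (1 - b/R)_+$. Using $\nabla b = T - y_0$ and (\ref{eq:chain}), and integrating by parts,
\begin{align*}
R \, \En(\eta_R) & = - \int \scalar{G^{-1} \nabla \eta_R, \nabla b} d\mu = - \int_\Omega \scalar{\nabla \tilde \eta_R, y - y_0} d\nu \\
& = \int_\Omega \tilde \eta_R \big( d + \scalar{\nabla W(y), y_0 - y} \big) d\nu \leq d + W(y_0) - \inf W .
\end{align*}
The last step is the convexity of $W$.
\end{proof}

\subsection{Duality}

We conclude with the usual duality step of the $L^2$ method (cf. \cite{Helffer,KM-Reilly}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the right-hand side of (\ref{eq:main}) by $I(f)$, and assume first that $f$ is bounded. Let $h,u,X$ be as in Proposition \ref{prop:average}. Apply (\ref{eq:weak}) to $v = \eta_R f \in \Hs$. By (\ref{eq:inverse}) and Cauchy--Schwarz,
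\begin{align*}
2 \int h \eta_R f \, d\mu & = 2 \int \eta_R \scalar{X, \nabla f} d\mu + 2 \int f \scalar{X, \nabla \eta_R} d\mu \\
& \leq \int \scalar{Q X, X} d\mu + I(f) + 2 \norm{f}_\infty \sqrt{\En(u) \, \En(\eta_R)} .
\end{align*}
Letting $R \to \infty$ and using Proposition \ref{prop:average}, we find that
\[
2 \int h f \, d\mu - \int h^2 d\mu \leq I(f) .
\]
The admissible functions $h$ are dense among the mean-zero functions of $L^2(\mu)$. Letting $h \to f - \int f d\mu$ gives $\Var_\mu(f) \leq I(f)$.

For general $f$, apply this to $f_M := \max(-M,\min(f,M))$. We have $I(f_M) \leq I(f)$, while
\[
\Var_\mu(f_M) = \frac{1}{2} \iint \big( f_M(x) - f_M(x') \big)^2 d\mu(x) d\mu(x')
\]
increases to $\Var_\mu(f)$ as $M \to \infty$. The proof is complete.
\end{proof}

\section{Variants} \label{sec:variants}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{Unequal Weights}

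\begin{cor}
For every $\lambda \in [0,1]$, inequality (\ref{eq:main}) holds with $Q$ replaced by
\[
(1-\lambda) D^2 V + \lambda Q_W + \frac{\lambda (1-\lambda)}{d} \, a \otimes a .
\]
\end{cor}

\begin{proof}
Average (\ref{eq:source}) and (\ref{eq:target}) with weights $1-\lambda$ and $\lambda$, and use $(1-\lambda) p^2 + \lambda q^2 \geq \lambda (1-\lambda) (p-q)^2$. The duality step is unchanged.
\end{proof}

The endpoints $\lambda = 0$ and $\lambda = 1$ are the classical inequalities for $\mu$ and for $\nu$. Taking $\lambda = 1/2$ and $\nu$ uniform on a ball gives the $(-d)$-dimensional inequality of \cite[Corollary 3.2]{KM}, with no approximation of $V$.

\subsection{The Full Ricci Tensor}

\begin{cor}
Inequality (\ref{eq:main}) holds with $Q$ replaced by
\[
\frac{1}{2} D^2 V + \frac{1}{2} Q_W + \frac{1}{4} H ~,~ H_{ij} := \tr \big( G^{-1} \partial_i G \, G^{-1} \partial_j G \big) .
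\]
\end{cor}

By \cite{Kol}, this matrix is $\Ric_{g,\mu}$. So the Riemannian Brascamp--Lieb inequality holds on $(\Real^d, D^2 \Phi, \mu)$ whether or not this manifold is complete or geodesically convex.

\begin{proof}
In the proof of Proposition \ref{prop:poisson}, the differences $u_k - u$ solve $\dive_\mu(G^{-1} \nabla w) = 0$ inside $K_k$ and tend to zero in $H^1_{loc}$. By interior elliptic estimates, $u$ is smooth and $u_k \to u$ in $C^2_{loc}$. Hence (\ref{eq:reilly}), whose integrand is non-negative, passes to the limit for both triples.

Set $S := G^{-1/2} D^2 u \, G^{-1/2}$ and $B := G^{-1/2} G_X G^{-1/2}$. By (\ref{eq:symmetric}), $DX$ is similar to $S - B$. Since $Y(T) = \nabla u$, the matrix $DY(T) = D^2 u \cdot G^{-1}$ is similar to $S$. It remains to average as before, using
\[
\frac{1}{2} \big( \norm{S-B}_{HS}^2 + \norm{S}_{HS}^2 \big) \geq \frac{1}{4} \norm{B}_{HS}^2 = \frac{1}{4} \scalar{H X, X} ,
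\]
and to repeat the duality step.
\end{proof}

\section*{Appendix}

We verify that if $\Phi$ is smooth and convex on $\Real^d$ and $T = \nabla \Phi$ pushes $\mu$ forward onto $\nu$, then $D^2 \Phi > 0$ and $T$ is a diffeomorphism onto $\Omega$. For every closed ball $B$,
\[
\mu(B) \leq \nu(T(B)) \leq \exp(-\inf W) \int_B \det D^2 \Phi \, dx .
\]
Shrinking $B$ to a point shows that $\det D^2 \Phi > 0$ everywhere. Hence $D^2 \Phi > 0$, and $T$ is a diffeomorphism onto an open set. This set lies between the convex set $\{ \Phi^* < \infty \}$ and its interior \cite[Section 23]{Rock}, so it equals that interior and is convex. Its closure is the support of $\nu$, because $T$ is continuous and $\mu$ has full support. Two open convex sets with the same closure coincide, so $T(\Real^d) = \Omega$.

\end{document}
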